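# Exchangeable measures for subshifts by block insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson, Nakada and Sarig described the locally finite, ergodic, exchangeable measures on countable Markov shifts (in the non-ephemeral case) and on β-shifts. We treat both settings by one elementary argument: inserting a fixed block produces an invariant measure dominated by the original one, hence a multiple of it. No skew products, cohomology, ergodic decomposition or earlier de Finetti theorem are needed. The theorem for β-shifts, as originally stated, overlooks a family of measures. We give a counterexample and prove the complete classification.

## §0 Introduction

**Exchangeability.** Let $S$ be a countable alphabet and $X\subset S^{\mathbb N}$ a Borel set. A measure on $X$ is *exchangeable* if it is preserved by finite permutations of the coordinates, wherever these keep a sequence inside $X$. For $X=S^{\mathbb N}$, the ergodic exchangeable probabilities are the i.i.d. laws, by de Finetti's theorem [H-S]. The problem is to find what replaces these laws when $X$ is defined by constraints.

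Finite state Markov shifts were studied by Petersen & Schmidt [Pe-S] and by Aaronson, Nakada, Sarig & Solomyak [ANSS]. Diaconis & Freedman [D-F] treated the weaker notion of partial exchangeability. Aaronson, Nakada & Sarig [ANS] dealt with countable Markov shifts and β-shifts, allowing infinite measures. Aaronson & Nakada [A-N] carried that method over to $\mathbb Z^d$-shifts on finite alphabets.

**Aim.** We give a short proof of the de Finetti theorems of [ANS]. All references to statements of [ANS] are to its arXiv version.

1. *Markov shifts.* Theorems 5.0–5.3 of [ANS] say that a non-ephemeral, locally finite, ergodic measure is, after a finite initial word, a restriction of a conformal Markov measure. All four follow from Theorem 2.0 below, which assumes no mixing, aperiodicity or support condition.
2. *β-shifts.* Theorem 9.0 of [ANS] says that every locally finite, ergodic, exchangeable measure is a conformal measure $\mu_{J,H}$ on the expansions with digits in some set $J$. This is false as stated (see the example in §5). Theorem 5.0 below lists all the ergodic measures. It shows that the conclusion of [ANS] holds exactly when the smallest digit in use has positive probability of coming first.

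**Block insertion.** In both settings almost every sequence consists of an initial word followed by blocks which may be concatenated freely. Fix a block $w$, insert it just after the initial word, and let $\nu_w$ be the pull-back of the measure $\nu$ by this map. Exchangeability lets us slide $w$ to the end of any cylinder $[u]$ made of whole blocks, so
$$\nu_w[u]=\nu[uw]\le\nu[u].$$
Since $\nu_w$ is exchangeable and $\nu$ is ergodic, $\nu_w=p(w)\nu$ for a constant $p(w)$. The identity $\nu[uw]=p(w)\nu[u]$ then gives finiteness, the Markov property and conformality.

The proofs in [ANS] use the de Finetti–Hewitt–Savage theorem, an extension of it to infinite measures by ergodic decomposition, the Diaconis–Freedman theorem, a lift to a skew product, and Livšic's theorem. Here we use the Radon–Nikodym theorem, outer regularity, the Borel–Cantelli lemma, and the fact that a homomorphism into a divisible group extends from a subgroup to any Abelian group containing it. The Hewitt–Savage zero-one law enters only in the converse half of Theorem 5.0.

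**Sources of the method.** That an extremal object is proportional to any translate it dominates is a classical idea from the study of harmonic functions on Abelian groups [C-D], [D-S-W]. The closest argument we know is that of Vershik & Malyutin [V-M, Theorem 3.1], for central probabilities on finitely generated commutative semigroups. It covers part (1) of our Theorem 1.1 when there are finitely many blocks and no initial word.

Cutting a Markov path into excursions is the starting point of [D-F], and the blocks we use for β-shifts are standard (see [Bl]). The proofs of Theorems 9.0 and 5.1 in [ANS] contain, respectively, a block insertion inside the skew product and an extension of a homomorphism. What we add is to run the domination argument on the whole space, for locally finite measures, and to read the support and the conformal weights directly from it.

**Programme.** Part 1 proves the insertion theorem. Parts 2 and 3 apply it to Markov shifts and to β-expansions.

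# Part 1. Generalities

## §1 Invariant measures on renewal spaces

**Words and weights.** We write $T$ for the shift, $|u|$ for the length of a word $u$, and $\overline u$ for $uuu\cdots$. The cylinder $[u]$ is the set of points of the space in question which begin with $u$, and $uB:=\{uz:z\in B\}$. For a set of words $\mathcal C$, the set $\mathcal C^*$ consists of their finite concatenations, including the empty word, and $\mathcal C^{\mathbb N}$ of their infinite concatenations.

Fix an Abelian group $\mathbb G$ and a map $\phi:S\to\mathbb G$. The *weight* of $u=u_1\cdots u_n$ is
$$\Phi(u):=\bigl(\phi(u_1)+\dots+\phi(u_n),\,n\bigr)\in\mathbb G\times\mathbb Z .$$
For $x,y\in X$, write $x\sim y$ if $x=uz$ and $y=vz$ with $\Phi(u)=\Phi(v)$. This is the relation $\mathfrak T(T,\phi)$ of [ANS]. In the *exchangeable case*, $\mathbb G$ is the free Abelian group on $S$ and $\phi$ is the inclusion. Then $\Phi(u)=\Phi(v)$ means that $v$ is a rearrangement of $u$.

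A *character* is a homomorphism $\chi$ from $\mathbb G\times\mathbb Z$ to the multiplicative group $\mathbb R_+=(0,\infty)$. We abbreviate $\chi(\Phi(u))$ to $\chi(u)$. On letters, $1/\chi=ce^{h\circ\phi}$ for a constant $c>0$ and a homomorphism $h:\mathbb G\to\mathbb R$.

**Measures.** A Borel measure $\nu$ on $X$ is:

- *invariant* if $\nu(uB)=\nu(vB)$ whenever $\Phi(u)=\Phi(v)$ and $uB,vB$ are Borel subsets of $X$;
- *ergodic* if $\nu\neq0$ and every Borel union of equivalence classes is null or conull;
- *locally finite* if $X$ is a countable union of open sets of finite measure.

A locally finite measure is outer regular, because finite Borel measures on metric spaces are.

There are only countably many pairs of words. Hence the saturation of a Borel set is Borel, and for an invariant measure the saturation of a null set is null. All three properties survive when $X$ is replaced by a Borel subset of full measure.

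**Lemma 1.0.** *Let $\nu$ be σ-finite, invariant and ergodic. If $\nu'\le\nu$ is invariant, then $\nu'=p\nu$ for a constant $p\in[0,1]$.*

*Proof.* For each pair $u,v$ of equal weight, the density $f=d\nu'/d\nu$ satisfies $f(uz)=f(vz)$ for almost every $uz$ such that $vz\in X$. Remove the saturation of these countably many exceptional sets. On what remains $f$ is constant on classes, so it is constant almost everywhere. ∎

**Renewal spaces.** A *prefix code* is a set of words none of which is a proper prefix of another. Take prefix codes $\mathcal A$ (the *heads*) and $\mathcal C$ (the *blocks*). Blocks are non-empty words, while $\mathcal A$ may consist of the empty word alone. Put
$$W:=\mathcal C^*,\qquad V:=\mathcal AW,\qquad Y:=\mathcal A\,\mathcal C^{\mathbb N}.$$
Each point of $Y$ splits uniquely into a head and blocks. For $u\in V$ we have $[u]=u\,\mathcal C^{\mathbb N}=\biguplus_{c\in\mathcal C}[uc]$. Every open subset of $Y$ is a countable disjoint union of such cylinders.

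We call $Y$ a *renewal space* if:

> **(R)** Whenever $x\sim y$ in $Y$, one can write $x=uz$, $y=vz$ with $u,v\in V$ and $\Phi(u)=\Phi(v)$.

Here $z\in\mathcal C^{\mathbb N}$, so $u$ and $v$ can be made arbitrarily long. By (R), it suffices to check invariance of a measure on $Y$ for $u,v\in V$.

**Theorem 1.1.** *Let $\nu$ be a locally finite, invariant, ergodic measure on a renewal space.*

1. *Each $\nu[u]$, $u\in V$, is finite. There is a probability vector $p$ on $\mathcal C$, extended multiplicatively to $W$, such that*
$$\nu[uw]=p(w)\,\nu[u]\qquad(u\in V,\ w\in W).\tag{1.0}$$
2. *Put $W_+:=\{w\in W:p(w)>0\}$ and $\Lambda:=\{\Phi(w)-\Phi(w'):w,w'\in W_+\}$. There are a character $\chi$ equal to $p$ on $W_+$, a coset $\Delta$ of the group $\Lambda$, and a constant $\kappa>0$, such that*
$$\nu[u]=\kappa\,\chi(u)\,1_\Delta(\Phi(u))\qquad(u\in V).\tag{1.1}$$

*Proof.*

*Step 1. Insertion.* Fix $w\in W$, and define $\iota(az):=awz$ for $a\in\mathcal A$, $z\in\mathcal C^{\mathbb N}$. This is a homeomorphism of $Y$ onto an open subset, so $\nu_w(E):=\nu(\iota E)$ is a Borel measure. Let $u=au'$ with $a\in\mathcal A$, $u'\in W$. The words $awu'$ and $uw$ have equal weight, so
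$$\nu_w(uB)=\nu(awu'B)=\nu(uwB)\qquad(B\subset\mathcal C^{\mathbb N}\text{ Borel}).$$
The right side depends on $u$ only through $\Phi(u)$. Hence $\nu_w$ is invariant.

Taking $B=\mathcal C^{\mathbb N}$ gives $\nu_w[u]=\nu[uw]\le\nu[u]$. So $\nu_w\le\nu$ on open sets, and then on all Borel sets by outer regularity of $\nu$. Lemma 1.0 gives a constant $p(w)$ satisfying (1.0), with the convention $0\cdot\infty=0$.

If $\nu[u]>0$, local finiteness provides $w\in W$ with $0<\nu[uw]<\infty$, and then $\nu[u]<\infty$ by (1.0). Now fix $v\in V$ with $\nu[v]>0$. From (1.0) and $p(w)=\nu[vw]/\nu[v]$ we get $p(ww')=p(w)p(w')$ and $\sum_{c\in\mathcal C}p(c)=1$. This proves (1). It also shows that $p(w)$ depends only on $\Phi(w)$.

*Step 2. The character.* The set $W_+$ is closed under concatenation, so $\Lambda$ is a group. Define
$$\chi\bigl(\Phi(w)-\Phi(w')\bigr):=p(w)/p(w')\qquad(w,w'\in W_+).$$
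This is a well-defined homomorphism on $\Lambda$, because $p$ is multiplicative and depends only on the weight. Since $\mathbb R_+$ is divisible, $\chi$ extends to a character.

*Step 3. The coset.* Keep $v$ as in Step 1, and let $u\in V$. We claim that
$$\nu[u]>0\iff \Phi(uw)=\Phi(vw')\ \text{ for some }w,w'\in W_+ .$$
Note first that for any $w,w'\in W$ with $\Phi(uw)=\Phi(vw')$,
$$p(w)\,\nu[u]=\nu[uw]=\nu[vw']=p(w')\,\nu[v].\tag{1.2}$$
This proves ($\Leftarrow$).

Conversely, suppose $\nu[u]>0$. By ergodicity, almost every point of $[u]$ is equivalent to a point of $[v]$. By (R), such a point lies in a cylinder $[uw]$ with $\Phi(uw)=\Phi(vw')$ and $w,w'\in W$. One of these countably many cylinders has positive measure, and for it (1.2) gives $w,w'\in W_+$.

The claim says that $\nu[u]>0$ exactly when $\Phi(u)\in\Delta:=\Phi(v)+\Lambda$. In that case (1.2) gives $\nu[u]/\nu[v]=\chi(w')/\chi(w)=\chi(u)/\chi(v)$. This is (1.1), with $\kappa=\nu[v]/\chi(v)$. ∎

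# Part 2. Markov shifts

## §2 From invariant measures to conformal measures

**Topological Markov shifts.** A *topological Markov shift* (TMS) is the space $X$ of infinite paths in a directed graph on $S$ in which every state has a successor. Finite paths are called *admissible* words. A *cycle* is a non-empty word $w$ with $\overline w\in X$.

The TMS is *transitive* if the graph is strongly connected. Its *period* $N$ is then the greatest common divisor of the lengths of the cycles. Two states are in the same cyclic class if one leads to the other in a number of steps divisible by $N$. A *basic mixing set* is the union of the cylinders $[t]$ over one cyclic class.

Let $\nu$ be invariant and ergodic on $X$. The set of points visiting a given state infinitely often is null or conull. Let $S_\infty$ be the set of states for which it is conull. We call $\nu$ *non-ephemeral* if $S_\infty\ne\varnothing$, and *recurrent* if it is carried by $S_\infty^{\mathbb N}$.

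**Theorem 2.0.** *Let $\nu$ be a locally finite, invariant, ergodic, non-ephemeral measure on a TMS $X$. There are a transitive TMS $X'\subset X$ with state set $S_\infty$, a Markov measure $\mu$ on $X'$, a character $\chi$, and sets $U_\gamma\subset X'$ $(\gamma\in\mathbb G\times\mathbb Z)$ with the following properties.*

1. *The measure $\mu$ has support $X'$, each $\mu[t]$ is finite, and $\dfrac{d\mu\circ T}{d\mu}(x)=\dfrac1{\chi(x_1)}$.*
2. *If $t\in S_\infty$, the word $ut$ is admissible in $X$ (with $u$ possibly empty), and $B\subset[t]$ is Borel, then*
$$\nu(uB)=\chi(u)\,\mu\bigl(B\cap U_{\Phi(u)}\bigr).\tag{2.0}$$
3. *Each $U_\gamma$ is clopen in $X'$, is a union of equivalence classes of $X'$, and lies in one basic mixing set of $X'$.*

*Proof.*

*Step 1. The Markov property.* Let $s\in S_\infty$, and let $Y_s$ be the conull set of points which visit $s$ infinitely often. Take as heads the admissible words in which $s$ occurs as the last letter and nowhere else. Take as blocks those heads $c$ for which $sc$ is admissible. Then $Y_s=\mathcal A\,\mathcal C^{\mathbb N}$, and $V$ consists of the admissible words ending in $s$. Condition (R) holds, since we can cut just after an $s$ in the common tail.

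By Theorem 1.1(1), for admissible $us$ and any $t\in S$,
$$\nu[ust]=P(s,t)\,\nu[us]<\infty,\qquad\text{where } P(s,t):=\sum_{c\in\mathcal C,\ c_1=t}p(c).\tag{2.1}$$
By (1.0), the blocks are i.i.d. with law $p$ given the head. So every block of positive probability occurs infinitely often, and $P(s,t)>0$ implies $t\in S_\infty$.

Doing this for every $s\in S_\infty$ gives a stochastic matrix $P$ on $S_\infty$. Let $X'$ be the TMS of its positive entries. By (2.1), almost every point follows a path of $X'$ from its first visit to $S_\infty$ onwards. This path visits each state of $S_\infty$ infinitely often, so $X'$ is transitive.

*Step 2. Conformality.* Fix one $s\in S_\infty$, and take $\kappa,\chi,\Lambda,\Delta$ from Theorem 1.1(2) for $Y_s$. For $t\in S_\infty$, choose a path $v_t$ of $X'$ with first letter $t$ and last letter $s$. Let $q_t>0$ be the product of the entries of $P$ along it. If $ut$ is admissible, then $q_t\,\nu[ut]=\nu[uv_t]$ by (2.1). So (1.1) gives
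$$\nu[ut]=\pi_t\,\chi(u)\,1_{\Delta_t}(\Phi(u)),\qquad \pi_t:=\frac{\kappa\,\chi(v_t)}{q_t},\quad\Delta_t:=\Delta-\Phi(v_t).\tag{2.2}$$
Suppose $P(t,t')>0$. Choose $u$ with $\nu[ut]>0$, and apply (2.2) to both sides of $\nu[utt']=P(t,t')\nu[ut]$. This yields
$$\pi_tP(t,t')=\chi(t)\,\pi_{t'},\qquad \Delta_{t'}=\Delta_t+\Phi(t).\tag{2.3}$$

Let $\mu$ be the Markov measure with $\mu[t]=\pi_t$ and transition matrix $P$. By (2.3), $\mu[ut]=\chi(u)\pi_t$ for every path $ut$ of $X'$. Hence $\mu(tB)=\chi(t)\mu(B)$ whenever $tB\subset X'$ is Borel, and (1) follows.

Put $U_\gamma:=\{x\in X':\gamma\in\Delta_{x_1}\}$. On $[t]$, the measures $B\mapsto\nu(uB)$ and $\mu$ are both multiples of the law of the chain $P$ started at $t$. Their total masses are $\nu[ut]$ and $\pi_t$, so (2.2) gives (2.0).

*Step 3. The sets $U_\gamma$.* Each $U_\gamma$ is a union of cylinders $[t]$ of $X'$, hence clopen. By (2.3), if $x=uz\in X'$ then
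$$\Delta_{z_1}=\Delta_{x_1}+\Phi(u).\tag{2.4}$$
So $\Delta_{x_1}=\Delta_{y_1}$ whenever $x\sim y$ in $X'$, and $U_\gamma$ is a union of classes.

The non-empty words of $W_+$ are cycles of $X'$, by (1.0) and (2.1). Conversely, the weight of every cycle of $X'$ lies in $\Lambda$, by (2.4). Therefore
$$\Lambda=\{\Phi(w)-\Phi(w'):\ w,w'\text{ cycles of }X'\}.\tag{2.5}$$
If $\Delta_t=\Delta_{t'}$ and $ut'$ is a path of $X'$ starting at $t$, then $\Phi(u)\in\Lambda$ by (2.4). By (2.5), the period of $X'$ divides $|u|$. Thus $U_\gamma$ lies in one basic mixing set. ∎

## §3 The recurrent and non-ephemeral cases

We keep the hypotheses and notation of Theorem 2.0. Its first conclusion can be written as $\frac{d\mu\circ T}{d\mu}=ce^{h\circ\phi}$, where $\phi(x):=\phi(x_1)$. Parts (1), (2), (3) of the next corollary give Theorems 5.2, 5.0, 5.1 of [ANS] respectively.

**Corollary 3.0 (recurrent case).** *Suppose that $\nu$ is recurrent, and put $U:=U_0$.*

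1. *We have $\nu=\mu|_U$. The set $U$ is the support of $\nu$, and is a union of equivalence classes of $X$.*
2. *If $\nu$ has support $X$, then $X'=X$ and $\nu=\mu$.*
3. *Suppose that $X$ is mixing and $U$ is open in $X$. Suppose also that $\phi=a+g-g\circ T+\psi$, where $a\in\mathbb G$, the function $g:X\to\mathbb G$ depends only on $x_1$, and $\psi$ takes values in a subgroup $\mathbb F$. Assume that $\psi$ is aperiodic, meaning that $\mathbb F$ is generated by the sums $\sum_{k=0}^{n-1}(\psi(T^kx)-\psi(T^ky))$ with $T^nx=x$, $T^ny=y$. Then $X'=X$ and $U=\{g\in z_0+\mathbb F\}$ for some $z_0\in\mathbb G$.*

*Proof.* Almost every point starts in $S_\infty$, so (2.0) with $u$ empty gives $\nu=\mu|_U$. The support of this measure is $U$. If $uz,vz\in X$ and $\Phi(u)=\Phi(v)$, then $\nu[uz_1\cdots z_n]=\nu[vz_1\cdots z_n]$ for all $n\ge1$. So the support is a union of classes. This proves (1), and (2) follows.

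In (3), $X'$ contains a cylinder of $X$. Its defining word can be continued through any edge of $X$, so $X'=X$. The term $a+g-g\circ T$ has the same sum over all cycles of a given length. So (2.5) and aperiodicity give
$$\Lambda\cap(\mathbb G\times\{0\})=\mathbb F\times\{0\}.$$
Fix $t$ with $[t]\subset U$, and let $t'$ be any state. By mixing, there are admissible words $ut$ and $u't$ of equal length which start at $t$ and $t'$. Then $\Phi(u)-\Phi(u')=(d,0)$ with $d\in g(t)-g(t')+\mathbb F$. By (2.4), $\Delta_{t'}=\Delta_t+(d,0)$. Thus $[t']\subset U$ if and only if $d\in\mathbb F$, that is, $g(t')\in g(t)+\mathbb F$. ∎

The next corollary is Theorem 5.3 of [ANS]. A state is *ephemeral* if almost every point visits it a finite, non-zero number of times.

**Corollary 3.1 (non-ephemeral case).** *In the exchangeable case there is a word $f$ of length $K\ge0$, made of ephemeral states, such that*
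$$\nu=\chi(f)\sum_{f'}\delta_{f'}\times\mu|_{U\cap T^K[f']},\qquad U:=U_{\Phi(f)}.$$
*The sum runs over the distinct admissible rearrangements $f'$ of $f$.*

*Proof.* By Step 1 in §2, almost every $x$ has the form $f(x)z$, where $z\in X'$ and the word $f(x)$ has no letter in $S_\infty$. The weight $\Phi(f(x))$ records how often each state outside $S_\infty$ occurs in the whole of $x$. These numbers are constant on classes, so $\Phi(f(x))$ is constant almost everywhere. Apply (2.0) with $u=f'$ and sum over $f'$. ∎

*Remark.* Two phrases in Theorems 5.2 and 5.3 of [ANS] need interpretation.

- Conformality is stated there for $T^N$, where $N$ is the period of $X'$. By the chain rule, our formula for $T$ makes the derivative of $T^N$ a function of $x_1\cdots x_N$, which is the first symbol for $T^N$.
- Invariance of $X'$ and $U$ has to be understood within $X'$, although for recurrent $\nu$ we have shown that $U$ is invariant in $X$ as well. The example following Theorem 5.2 of [ANS] shows that $X'$ need not be invariant in $X$. There $X$ is the golden mean shift and $X'=\{\overline{10},\overline{01}\}$, while $\overline{01}\sim10\,\overline{01}\notin X'$.

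# Part 3. β-expansions

## §4 The block structure of β-expansions

From now on we are in the exchangeable case. Fix a non-integer $\beta>1$, let $S=\{0,\dots,\lfloor\beta\rfloor\}$, and let $\prec$ be the lexicographic order. Let $\omega$ be the greedy β-expansion of $1$, replaced by $\overline{\eta_1\cdots\eta_{q-1}(\eta_q-1)}$ if it has the form $\eta_1\cdots\eta_q\overline0$ with $\eta_q>0$. Thus $\omega_1=\lfloor\beta\rfloor$.

By Parry's theorem [Pa], $T^k\omega\preceq\omega$ for all $k$, and the greedy expansions of the numbers in $[0,1)$ form the set
$$X_{\beta,0}=\{x\in S^{\mathbb N}:\ T^kx\prec\omega\ \text{ for all }k\ge0\}.$$
Its closure, the β-shift $X_\beta$, has only countably many further points.

**Blocks.** A sequence is $\prec\omega$ exactly when it begins with a word of the prefix code
$$\mathcal C:=\{\omega_1\cdots\omega_{n-1}j:\ n\ge1,\ 0\le j<\omega_n\}.$$

**Lemma 4.0.** *Every suffix of a word of $W=\mathcal C^*$ lies in $W$. Moreover $X_{\beta,0}=\mathcal C^{\mathbb N}$, and this is a renewal space with empty head.*

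*Proof.* A non-empty suffix of a block satisfies
$$\omega_k\cdots\omega_{n-1}j\prec\omega_k\cdots\omega_n\preceq\omega_1\cdots\omega_{n-k+1}.$$
So it begins with a block, and what remains is a shorter suffix. The first claim follows by induction.

Consequently $T\mathcal C^{\mathbb N}\subset\mathcal C^{\mathbb N}$, which gives $\mathcal C^{\mathbb N}\subset X_{\beta,0}$. The opposite inclusion follows by removing blocks one at a time.

For (R), let $uz,vz\in X_{\beta,0}$ with $\Phi(u)=\Phi(v)$. Choose a prefix $r$ of $z$ with $ur\in W$, and then a longer prefix $rr'$ with $vrr'\in W$. The suffix $r'$ lies in $W$, so $urr'\in W$ too. ∎

**Conformal measures.** Let $J\subset S$ and $H:J\to\mathbb R_+$. Extend $H$ by zero to the other digits, and multiplicatively to words. We write $\mu=\mu_{J,H}$ if $\mu$ is a probability on $X_{\beta,0}$ such that $\mu(jB)=H(j)\mu(B)$ whenever $jB\subset X_{\beta,0}$ is Borel. These are the conformal measures of [ANS, §8], with the normalizing constant absorbed into $H$.

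This condition is equivalent to
$$\mu[u]=H(u)\qquad(u\in W).\tag{4.0}$$
Indeed, iterating the condition gives (4.0). Conversely, (4.0) implies $\mu(uB)=H(u)\mu(B)$ for $u\in W$ and Borel $B\subset X_{\beta,0}$. The cylinder $[j]$ is the disjoint union of the cylinders of the blocks $jv$, and $v\in W$ by Lemma 4.0. On each of these, $\mu(jvB)=H(j)\mu(vB)$.

## §5 The ergodic exchangeable measures

Call a set of blocks $\mathcal D\subset\mathcal C$ *closed* if every word of $W$ which is a rearrangement of a word of $\mathcal D^*$ itself lies in $\mathcal D^*$. Let $J$ be the set of digits occurring in $\mathcal D$, and let $H:J\to\mathbb R_+$ satisfy $\sum_{c\in\mathcal D}H(c)=1$. We denote by $\nu_{\mathcal D,H}$ the law of a concatenation of independent blocks from $\mathcal D$, where $c$ has probability $H(c)$.

**Theorem 5.0.**

1. *The locally finite, ergodic, exchangeable measures on $X_{\beta,0}$ are exactly the positive multiples of the measures $\nu_{\mathcal D,H}$ with $\mathcal D$ closed.*
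2. *Let $\nu=\nu_{\mathcal D,H}$ with $\mathcal D$ closed, and let $j_0:=\min J$. If $\nu[j_0]>0$, then $\nu=\mu_{J,H}$. If $\nu[j_0]=0$, then $\nu$ is not of the form $\mu_{J',H'}$.*

*Proof.* (1) Apply Theorem 1.1 to such a measure $\nu$. The empty word lies in $V$, so $\nu$ is finite. After normalization, $\nu[w]=p(w)$ for $w\in W$. Put $\mathcal D:=\{c\in\mathcal C:p(c)>0\}$ and $H:=\chi|_J$. Then $\nu=\nu_{\mathcal D,H}$. The set $\mathcal D$ is closed, because $\mathcal D^*=W_+$ and $p(w)$ depends only on $\Phi(w)$.

Conversely, let $\nu=\nu_{\mathcal D,H}$ with $\mathcal D$ closed. For $u\in W$ we have $\nu(uB)=H(u)1_{\mathcal D^*}(u)\nu(B)$, which depends on $u$ only through $\Phi(u)$. So $\nu$ is invariant. A union of classes is unchanged by finite permutations of the i.i.d. blocks. It therefore has probability $0$ or $1$, by the Hewitt–Savage zero-one law [H-S].

(2) Since $\overline{\omega_1}\notin X_{\beta,0}$, we have $j_0<\omega_1$, so the digit $j_0$ is a block. If $\nu=\mu_{J',H'}$, then $j_0\in J'$, and $\nu[j_0]=H'(j_0)>0$ by (4.0). This proves the last assertion.

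Now assume $\nu[j_0]>0$. For $j\in J$, some point of $\mathcal D^{\mathbb N}$ has a tail $jz$, and so $j\overline{j_0}\preceq jz\prec\omega$. Hence $j\overline{j_0}$ begins with a block. We can therefore fix $k$ such that $jj_0^k\in W$ for all $j\in J$.

For $u=u_1\cdots u_n\in W\cap J^*$, the word $uj_0^{kn}$ is a rearrangement of $(u_1j_0^k)\cdots(u_nj_0^k)$. Thus
$$\nu[u]\,\nu[j_0]^{kn}=\prod_{i=1}^n\nu[u_ij_0^k].$$
Taking for $u$ a block of $\mathcal D$ which contains $j$ shows that $\nu[jj_0^k]>0$ for each $j\in J$. The same identity then gives $\nu[u]>0$ for every $u\in W\cap J^*$. So $\mathcal D^*=W\cap J^*$, and (4.0) holds. ∎

In particular, $\nu=\mu_{J,H}$ whenever the support of $\nu$ is all of $X_{\beta,0}\cap J^{\mathbb N}$, since this set contains $\overline{j_0}$. This is the case treated in the proof of Theorem 9.0 of [ANS]. There, fullness of the support is inferred from topological transitivity of the exchangeable relation. The following example shows that this inference, and the statement, can fail.

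**Example.** Let $\beta\approx1.755$ be the positive root of $\beta^4=\beta^3+\beta^2+1$. The greedy expansion of $1$ is $1101\overline0$, so $\omega=\overline{1100}$. The blocks are
$$(1100)^k0\quad\text{and}\quad(1100)^k10\qquad(k\ge0).$$
Blocks of the first kind have more zeros than ones, and blocks of the second kind have equally many. Let $\mathcal D$ be the set of blocks of the second kind. Then $\mathcal D^*$ consists of the words of $W$ with equally many zeros and ones, so $\mathcal D$ is closed.

Take $H(0)=H(1)=\sqrt q$, where $q>0$ and $q+q^2=1$. Then $\sum_{c\in\mathcal D}H(c)=q/(1-q^2)=1$. By Theorem 5.0, $\nu_{\mathcal D,H}$ is an ergodic exchangeable probability on $X_{\beta,0}$. It has no atoms, so it is also ergodic and exchangeable as a measure on $X_\beta$. Both digits occur, but $\nu_{\mathcal D,H}[0]=0$. Hence it is not one of the measures $\mu_{J,H}$.
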